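\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}

\renewcommand{\paragraph}[1]{\medbreak\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\col}[2]{#1[\cdot,#2]}
\newcommand{\row}[2]{#1[#2,\cdot]}
\newcommand{\low}{\operatorname{low}}

\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndFor}

\title{Big Steps without Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To move a point in a persistence diagram, one usually has to change the values of many simplices. Nigmetov and Morozov proved that these simplices can be read from a single row or column of the matrices produced by the lazy reduction. Their proof follows the matrices through a sequence of transpositions. We give a shorter proof that never updates a matrix. It describes the pairing by a family of chains that does not depend on the order of the columns, and it finds the required chains among the intermediate states of the reduction. The same argument gives the partner of a simplex under a whole class of reorderings.
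\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Persistent homology~\cite{ELZ02} turns a function on a simplicial complex into a diagram of points, each recording the values of two paired simplices. Topological optimization~\cite{Gameiro16,Poulenard18} works in the opposite direction: one says where the points should be and adjusts the function by gradient descent; see~\cite{survey} for a survey. Progress tends to be slow. The gradient reaches only two simplices per point, and as soon as one of them moves, another simplex may replace it in the pair.

Nigmetov and Morozov~\cite{NM} determined which simplices have to move together. They define this \emph{critical set} through a procedure that drags a simplex along the filtration and collects every simplex that would take over its pair. Their main theorem, stated in four cases as \cite[Theorems~9--12]{NM}, says that there is no need to run the procedure. If the boundary matrix is decomposed as $R=DV$, $D=RU$ by the lazy reduction, then the critical set appears in a row of $U$, in a column of $V$, or in their analogs for cohomology.

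Their proof carries the decomposition through the transpositions, in the manner of the vineyard algorithm~\cite{vineyards}. It works out the new pairing case by case and checks that the relevant row or column survives each update. Later studies of the same matrices, on the depth poset~\cite{depth} and on simplification~\cite{forbidden}, also advance one transposition at a time. We know of no other proof of the theorem.

\paragraph{Approach.}
Say that a chain \emph{kills} a simplex $\sigma$ if $\sigma$ is the last simplex in its boundary. The partner of $\sigma$ is the simplex whose arrival first makes such a chain available. Reordering the columns of $D$ does not change which chains kill $\sigma$, so we can reason about all column orders using one decomposition, computed for the original order. Every chain that kills $\sigma$ meets the row of $U$ in question, and the column of $V$ is itself such a chain. This bounds the position of the partner from one side in each case. Laziness shows that the bounds are attained.

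The ingredients are familiar. The description of the pairing is a form of the Pairing Uniqueness Lemma of Cohen-Steiner et al.~\cite{vineyards}, and killing chains are close to Obayashi's persistent volumes~\cite{Obayashi18}. The invariant we need from the reduction is the one behind \cite[Lemma~1]{NM}. Comparing two chains by the last simplex of their difference is standard in work on lexicographically optimal chains~\cite{CLV22}. Our guide was the cut and cycle rules for minimum spanning trees~\cite{Tarjan82}, whose connection to persistence is known through matroids~\cite{HG16} and spanning acycles~\cite{STY20,MS24}. We prove everything that we use.

\paragraph{}%
This note makes two {\bf contributions}:
\begin{enumerate}
\item We give a short proof of the theorem, in all four cases and over any field. It uses neither the transposition updates nor the stability of the pairing.
\item We identify the partner of $\sigma$ after any reordering that only delays simplices of the row, or only advances simplices of the column (Lemmas~\ref{lem:delay} and~\ref{lem:advance}). That the order inside a critical set is irrelevant, established separately in~\cite{NM}, is a special case.
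\end{enumerate}

\section{Background}
\label{sec:background}

We keep the notation of~\cite{NM}. All coefficients lie in a fixed field.

\paragraph{Persistent homology.}
Let $K$ be a finite simplicial complex, and let $f\colon K\to\mathbb{R}$ be a function that does not decrease from a face to a coface. Fix a total order $<$ on $K$ that sorts the simplices by value and puts faces before cofaces. Fix also a dimension $p$, and let $D=D_p$ be the boundary matrix, with a column for each $p$-simplex and a row for each $(p-1)$-simplex, both sorted by $<$. A \emph{chain} is a vector indexed by the $p$-simplices. The simplices \emph{of} a vector are those with non-zero coefficients, and a set \emph{supports} the vector if it contains all of them. For a vector $x$ indexed by the rows, $\low x$ is its last simplex, with $\low 0=-\infty$.

Take any decomposition $R=DV$ in which $V$ is invertible and upper-triangular, and the non-zero columns of $R$ have distinct lows. Put $U=V^{-1}$ and $\ell(\tau)=\low\col{R}{\tau}$. Simplices $\sigma$ and $\tau$ are \emph{paired} if $\ell(\tau)=\sigma$. A $p$-simplex $\tau$ is \emph{positive} if $\ell(\tau)=-\infty$, and \emph{negative} otherwise.

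Let $c$ be a non-zero chain. Since $Dc=R(Uc)$, and columns with distinct lows cannot cancel each other's lowest entries,
\begin{equation}
\label{eq:low}
\low Dc=\max\{\,\ell(\tau_j) \mid (Uc)[\tau_j]\neq0\,\}.
\end{equation}
Since $U$ is invertible and upper-triangular,
\begin{equation}
\label{eq:last}
c \text{ and } Uc \text{ have the same last simplex.}
\end{equation}
We say that $c$ \emph{kills} $\sigma$ if $\low Dc=\sigma$.

\begin{lemma}[Pairing]
\label{lem:pairing}
Simplex $\sigma$ is paired with a $p$-simplex if and only if some chain kills it. Its partner is then the last simplex in the shortest prefix of the columns that supports such a chain.
\end{lemma}
\begin{proof}
If $c$ kills $\sigma$, then by~\eqref{eq:low} there is a $\tau$ with $\ell(\tau)=\sigma$ and $(Uc)[\tau]\neq0$. By~\eqref{eq:last}, $c$ does not end before $\tau$. Conversely, if $\ell(\tau)=\sigma$, then the chain $\col{V}{\tau}$ kills $\sigma$ and ends at $\tau$.
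\end{proof}

The lemma holds for every order of the columns, while the family of chains that kill $\sigma$ is the same for all of them.

\paragraph{Lazy reduction.}
From now on, $R,V,U$ are the matrices computed, in the original order, by Algorithm~\ref{alg:lazy}~\cite{ELZ02}. The algorithm maintains $R=DV$. Each subtraction strictly decreases the low of the column being reduced, so no column is subtracted from it twice. Hence $U$ records all the subtractions, and $VU=I$ at the end. The symbol $\ell$ always refers to the final matrix $R$.

\begin{algorithm}
\caption{Lazy reduction.}
\label{alg:lazy}
\begin{algorithmic}[1]
\State $R=D$, $V=I$, $U=I$
\For{each column $\tau_k$, from left to right}
  \While{$\col{R}{\tau_k}\neq0$ and some column $\tau_i<\tau_k$ of $R$ has the same low}
    \State choose $\alpha\neq0$ so that $\col{R}{\tau_k}-\alpha\,\col{R}{\tau_i}$ has a smaller low
    \State in both $R$ and $V$, subtract $\alpha$ times column $\tau_i$ from column $\tau_k$
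    \State $U[\tau_i,\tau_k]=\alpha$
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Laziness]
\label{lem:lazy}
At every moment in the reduction of column $\tau_k$, including the last, the chain $\col{V}{\tau_k}$ consists of $\tau_k$ and of earlier simplices $\tau_j$ with $\ell(\tau_j)>\low\col{R}{\tau_k}$.
\end{lemma}
\begin{proof}
Initially the chain is $\tau_k$ alone. By induction, subtracting the finished column $\tau_i$ brings in only simplices $\tau_j\leq\tau_i$ with $\ell(\tau_j)\geq\ell(\tau_i)$. The same subtraction decreases $\low\col{R}{\tau_k}$ from $\ell(\tau_i)$ to something smaller.
\end{proof}

\paragraph{Duality.}
Let $D^\bot$ be the transpose of $D$ with the orders of both rows and columns reversed, and let $R^\bot,V^\bot,U^\bot$ be the result of its lazy reduction. Matrices $D$ and $D^\bot$ give the same pairs~\cite{dualities}. Indeed, a lower-left submatrix of $D$ has the same rank as the corresponding submatrix of $R$, namely the number of pairs it contains. These ranks determine the pairs, and the lower-left submatrices of $D^\bot$ are those of $D$, transposed and reversed.

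\section{Singleton Loss}
\label{sec:singleton}

Fix a pair $(\sigma,\tau)$, with $\dim\tau=p$. A singleton loss asks to move its point $(b,d)=(f(\sigma),f(\tau))$ to a target $(b',d')$. We treat one coordinate at a time, starting with the death value. Only the order of the columns of $D$ changes until Section~\ref{sec:faces}, where we account for the simplices of other dimensions.

\subsection{Critical Set}
\label{sec:critical}

We recall the definition and the procedure from \cite[Section~3.1]{NM}.

\begin{definition}
A block $X$ of consecutive columns is \emph{critical} if each of its simplices becomes the partner of $\sigma$ when put at the start of the block (if the value is increasing) or at its end (if the value is decreasing).
\end{definition}

Algorithm~\ref{alg:sweep} moves such a block from $d$ to $d'$. Every simplex it meets either passes the block or joins it.

\begin{algorithm}
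\caption{Accumulating the critical set, after \cite[Algorithm~2]{NM}.}
\label{alg:sweep}
\begin{algorithmic}[1]
\State $X=\{\tau\}$
\For{each $p$-simplex $\tau_k$ on the way from $\tau$ to value $d'$ (inclusive), nearest first}
  \State move $\tau_k$ to the other side of the block $X$
  \If{$\tau_k$ is now paired with $\sigma$}
    \State move $\tau_k$ back and add it to $X$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Our aim is to express the result in terms of the two sets
\[
S_U=\{\,\tau_i \mid U[\tau,\tau_i]\neq0\,\}
\qquad\text{and}\qquad
S_V=\{\,\tau_i \mid V[\tau_i,\tau]\neq0\,\}.
\]
By triangularity, $\tau$ is the first simplex of $S_U$ and the last simplex of $S_V$. Throughout, $\prec$ denotes a new order of the columns. We say that $\tau_j$ \emph{overtakes} $\tau_i$ if $\tau_i<\tau_j$ but $\tau_j\prec\tau_i$.

\subsection{Increase Death}
\label{sec:increase}

When the block moves to the right, its simplices are the only ones overtaken. The next lemma covers all such orders at once.

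\begin{lemma}
\label{lem:delay}
If only simplices of $S_U$ are overtaken, then in the order $\prec$, simplex $\sigma$ is paired with the first simplex of $S_U$.
\end{lemma}
\begin{proof}
Let $\tau_k$ be the $\prec$-first simplex of $S_U$. By~\eqref{eq:low}, a chain $c$ that kills $\sigma$ has $(Uc)[\tau]\neq0$, so it contains a simplex of $S_U$ and cannot end before $\tau_k$ in $\prec$. By Lemma~\ref{lem:pairing}, it remains to find one that ends at $\tau_k$.

Every column in $S_U$ has low $\sigma$ at some moment of its reduction: column $\tau$ at the end, and any other just before $\tau$ is subtracted from it. In particular, $\ell\leq\sigma$ on $S_U$. Take the chain $\col{V}{\tau_k}$ at that moment. It kills $\sigma$, and by Lemma~\ref{lem:lazy}, its simplices other than $\tau_k$ are earlier than $\tau_k$ and have $\ell>\sigma$. They lie outside $S_U$, so they are not overtaken and still precede $\tau_k$.
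\end{proof}

\begin{theorem}
\label{thm:increase}
When the value of $\tau$ increases to $d'$, Algorithm~\ref{alg:sweep} accumulates the set
\[
X_\sigma=\{\,\tau_i \mid d\leq f(\tau_i)\leq d',\ U[\tau,\tau_i]\neq0\,\}.
\]
The block is critical at every step, and permuting it along the way does not affect the result.
\end{theorem}
\begin{proof}
Suppose, by induction, that the simplices accepted so far are exactly the visited simplices of $S_U$. Then $X\subseteq S_U$, and no simplex of $S_U$ lies to the left of the block. Only simplices of $X$ are overtaken, however the block is ordered, so Lemma~\ref{lem:delay} applies both before and after the next move. Before the move, it pairs $\sigma$ with the first simplex of the block, so the block is critical. After $\tau_k$ moves to the left of the block, it pairs $\sigma$ with $\tau_k$ if and only if $\tau_k\in S_U$.
\end{proof}

\subsection{Decrease Death}
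\label{sec:decrease}

When the block moves to the left, its simplices are the only ones that overtake.

\begin{lemma}
\label{lem:advance}
If only simplices of $S_V$ overtake, then in the order $\prec$, simplex $\sigma$ is paired with the last simplex of $S_V$.
\end{lemma}
\begin{proof}
The chain $v=\col{V}{\tau}$ kills $\sigma$. By Lemma~\ref{lem:pairing}, it suffices to show that a $\prec$-prefix $P$ that supports some chain $c$ killing $\sigma$ also supports $v$.

Scale $c$ so that $z=v-c$ has $\low Dz<\sigma$. If $z=0$, we are done. Otherwise, let $\tau_j$ be the last simplex of $z$ in the original order. By~\eqref{eq:low} and~\eqref{eq:last}, $\ell(\tau_j)<\sigma$, whereas $\ell\geq\sigma$ on $S_V$ by Lemma~\ref{lem:lazy}. So $\tau_j\notin S_V$. Therefore $\tau_j$ is a simplex of $c$, which puts it in $P$, and it overtakes nothing, which puts every $\tau_i<\tau_j$ in $P$ too. Thus $P$ supports $z$, and hence $v=c+z$.
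\end{proof}

\begin{theorem}
\label{thm:decrease}
When the value of $\tau$ decreases to $d'$, Algorithm~\ref{alg:sweep} accumulates the set
\[
X_\sigma=\{\,\tau_i \mid d'\leq f(\tau_i)\leq d,\ V[\tau_i,\tau]\neq0\,\}.
\]
The block is critical at every step, and permuting it along the way does not affect the result.
\end{theorem}
\begin{proof}
As before, by induction $X\subseteq S_V$, and no simplex of $S_V$ lies to the right of the block. Only simplices of $X$ overtake. Lemma~\ref{lem:advance} pairs $\sigma$ with the last simplex of the block, and after $\tau_k$ moves to the right of the block, it pairs $\sigma$ with $\tau_k$ if and only if $\tau_k\in S_V$.
\end{proof}

\subsection{Increase or Decrease Birth}
\label{sec:birth}

To move $\sigma$, we run Algorithm~\ref{alg:sweep} on the $(p-1)$-simplices, with the roles of $\sigma$ and $\tau$ exchanged.

\begin{theorem}
\label{thm:birth}
When the value of $\sigma$ increases to $b'$, Algorithm~\ref{alg:sweep} accumulates the set
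\[
X_\tau=\{\,\sigma_i \mid b\leq f(\sigma_i)\leq b',\ V^\bot[\sigma_i,\sigma]\neq0\,\}.
\]
When it decreases to $b'$, the algorithm accumulates the set
\[
X_\tau=\{\,\sigma_i \mid b'\leq f(\sigma_i)\leq b,\ U^\bot[\sigma,\sigma_i]\neq0\,\}.
\]
In both cases the block is critical at every step, and permuting it does not affect the result.
\end{theorem}
\begin{proof}
The proofs above apply to any matrix with ordered rows and columns, in particular to $D^\bot$, which has the same pairs as $D$ in every order. Its columns are sorted by $-f$, so increasing the value of $\sigma$ is the case of Theorem~\ref{thm:decrease}, and decreasing it is the case of Theorem~\ref{thm:increase}.
\end{proof}

This completes the proof of the theorem of Nigmetov and Morozov. Table~\ref{tbl:summary} collects the four cases. In each, the critical set is found by checking one matrix entry per simplex between the old and the new value.

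\begin{table}[ht]
\centering
\caption{Where to find the critical set of the pair $(\sigma,\tau)$.}
\label{tbl:summary}
\begin{tabular}{lcc}
\toprule
 & Increase & Decrease \\
\midrule
Death & $\row{U}{\tau}$ (Lemma~\ref{lem:delay}) & $\col{V}{\tau}$ (Lemma~\ref{lem:advance}) \\
Birth & $\col{V^\bot}{\sigma}$ (Lemma~\ref{lem:advance}) & $\row{U^\bot}{\sigma}$ (Lemma~\ref{lem:delay}) \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Faces and Cofaces}
\label{sec:faces}

To obtain a filtration, the big step gives value $d'$ to all of $X_\sigma$, and then raises to $d'$ the cofaces of these simplices that lie below it, or lowers to $d'$ the faces that lie above it. Ties are broken by the original order. Cofaces do not appear in $D$, but moving faces can permute its rows. This is harmless as long as no row crosses $\sigma$: whether a chain kills $\sigma$ depends only on the set of rows that follow $\sigma$. Lemmas~\ref{lem:delay} and~\ref{lem:advance} therefore remain true under such permutations.

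\begin{corollary}
If $d'\geq b$, then after the big step $\sigma$ has value $b$ and its partner has value $d'$.
\end{corollary}
\begin{proof}
A face is lowered only if its value exceeds $d'\geq b$, so it follows $\sigma$ both before and after the step. Among the $p$-simplices, only those in $X_\sigma$ change value. If they go up, only they can be overtaken, and the smallest new value on $S_U$ is $d'$. If they go down, only they can overtake, and the largest new value on $S_V$ is $d'$. Apply Lemma~\ref{lem:delay} or Lemma~\ref{lem:advance}.
\end{proof}

By duality, the same holds for moving the birth value to any $b'\leq d$.

\subsection{Points at Infinity}
\label{sec:infinity}

Nigmetov and Morozov remark that the column of $V$ also serves to decrease the value of an unpaired simplex. We check this for completeness. By~\eqref{eq:low} and~\eqref{eq:last}, in any order, a $p$-simplex is positive if and only if it is the last simplex of a cycle. By Lemma~\ref{lem:pairing} for $D_{p+1}$, it is paired with a $(p+1)$-simplex if and only if it is the last simplex of a boundary. Now let $\tau$ be unpaired, so that $v=\col{V}{\tau}$ is a cycle, and define $S_V$ as before.

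\begin{lemma}
\label{lem:infinity}
If only simplices of $S_V$ overtake, then in the order $\prec$, the last simplex of $S_V$ is unpaired and the others are negative.
\end{lemma}
\begin{proof}
The $\prec$-last simplex of $S_V$ ends the cycle $v$, so it is positive. Let $c$ be any cycle whose $\prec$-last simplex lies in $S_V$, and let $P$ be the $\prec$-prefix that ends there. It suffices to show that $c$ is not a boundary and that $P$ supports $v$.

In the rest of the proof, ``last'' and ``positive'' refer to the original order. By Lemma~\ref{lem:lazy}, $\tau$ is the only positive simplex in $S_V$. The last simplex of $c$ is positive, and it lies in $S_V$, since otherwise it would overtake nothing and would end $c$ in $\prec$ as well. So it is $\tau$, and $c$ is not a boundary. Scale $c$ so that the cycle $z=v-c$ omits $\tau$. If $z\neq0$, its last simplex is positive and differs from $\tau$, so it lies outside $S_V$. As in Lemma~\ref{lem:advance}, $P$ supports $z$, and hence $v$.
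\end{proof}

It follows, as in Theorem~\ref{thm:decrease}, that $\tau_k$ takes the infinite pair away from the block exactly when $V[\tau_k,\tau]\neq0$. The proof uses only that consecutive boundary matrices multiply to zero. So it also applies to cochains, and shows that the column $\col{V_{p+1}^\bot}{\tau}$ of the reduction of $D_{p+1}^\bot$ serves to increase the value of $\tau$.

\section{Conclusion}
\label{sec:conclusion}

The critical sets of a singleton loss can be identified without following the decomposition through any reordering. One decomposition describes all the chains that kill $\sigma$, and these chains determine its partner in every order of the columns.

\paragraph{Other reductions.}
Half of each argument holds for every decomposition: all chains that kill $\sigma$ meet $S_U$, and one of them is supported on $S_V$. The other half needs laziness. Take a path with vertices $x<y<w$ and edges $xy<yw$. Its boundary matrix is already reduced, and exchanging the two edges does not affect the pairing. Adding the first column to the second gives another valid decomposition, in which both $U[xy,yw]$ and $V[xy,yw]$ are non-zero.

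\paragraph{Several moves.}
We have moved one coordinate of one point at a time. The interaction of the birth and death sets, and the heuristics for combining many points, are treated in \cite[Sections~3.5 and~3.7]{NM}, and we have not revisited them. Lemmas~\ref{lem:delay} and~\ref{lem:advance} allow the simplices of one row or column to move by different amounts, which may help in analyzing those heuristics.

\end{document}
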